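\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\qed}{\hfill\rule{7pt}{7pt}}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\qed\par\medskip}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}[1]{\mathbf{P}\!\left[#1\right]}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Expected edit distance of random words over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expected edit distance between two independent uniformly random words of
length $n$ over $k$ letters is asymptotic to $\alpha_k n$ for a constant
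$\alpha_k$. Bilardi and Schimd conjectured that $k(1-\alpha_k)$ has a finite
limit as $k\to\infty$. We prove this conjecture. The limit $c$ is the growth
rate of a Poisson last passage model, it satisfies $3.12<c<4.6$, and
$k(1-\alpha_k)\le c$ holds for every $k$.
\end{abstract}

\section{Introduction}

Let $x$ and $y$ be two words over a finite alphabet. Their \emph{edit distance}
$\ed(x,y)$ is the least number of insertions, deletions and substitutions of
single letters that turn $x$ into $y$.

This distance was introduced by Levenshtein~\cite{lev66} in coding theory, and
it is now a standard way of comparing texts and DNA reads. To decide whether two
reads come from a common source, one needs to know how far apart unrelated words
are (see, for example, \cite{gmr16}). For independent uniformly random words $X$
and $Y$ of length $n$ over $k$ letters, subadditivity shows that
$\E\,\ed(X,Y)/n$ converges to a constant $\alpha_k$. Its value is not known for
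any $k\ge2$. Ganguly, Mossel and R\'acz~\cite{gmr16} gave lower bounds by a
counting argument. Bilardi and Schimd~\cite{bs} improved these bounds, proved
that $\alpha_k$ is computable, and obtained Monte Carlo estimates.

More is known about the constant $\gamma_k$ of Chv\'atal and Sankoff~\cite{cs75},
the normalized expected length of a longest common subsequence. Kiwi, Loebl and
Matou\v{s}ek~\cite{klm05} proved that $\gamma_k\sqrt k\to2$. For the edit
distance this gives
\[
\frac1k\ \le\ 1-\alpha_k\ \le\ \gamma_k=\frac{2+o(1)}{\sqrt k}\,,
\]
where the first inequality comes from using substitutions only. We know of no
published bounds that are asymptotically better. Bilardi and Schimd~\cite{bs}
conjectured that the limit
\begin{equation}\label{e:conj}
c=\lim_{k\to\infty}k(1-\alpha_k)
\end{equation}
exists and is finite. Their simulations suggested that perhaps $3\le c\le4$.

We prove the conjecture, with a polynomial rate of convergence. The result
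holds for arbitrary letter distributions, with $1/k$ replaced by the probability
that two random letters agree. We also prove that $3.12<c<4.6$. This confirms
the lower end of the suggested range. We do not prove $c\le4$, and we have no
closed form for $c$.

The constant comes from the following problem. Put a Poisson process of rate one
on each of infinitely many parallel lines. A walker moves forward in time and
earns $1$ for each point that it visits. It may step to a neighboring line at any
moment, at a cost of $1/2$. Then $c$ is the largest rate at which a walker who
sees all the points can earn. The lines correspond to the diagonals of the
alignment table, and the points to pairs of equal letters. Treating such pairs as
independent is a common approximation in the physics literature on
alignment~\cite{hl96,bun02}. Our theorem shows that it is correct to first order
for large alphabets.

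\medskip
The plan of the proof is that of Kiwi, Loebl and Matou\v{s}ek~\cite{klm05}. On
short blocks the dependence between matches is negligible, and the problem reduces
to a simpler one. A long alignment is cut into such blocks. For a fixed type of
partition the blocks are independent, and Talagrand's inequality gives enough
concentration to pay for the number of types. In~\cite{klm05} the simpler problem
is that of the longest increasing subsequence, whose solution was known. We have
no such solution for the Poisson problem. The required estimate on its rate of
convergence comes out of the block argument itself, as in the work of
Alexander~\cite{ale94} and of Lember, Matzinger and Torres~\cite{lmt12}. The
bounds on $c$ need separate arguments, which we give in Section~\ref{s:const}.

\section{Statement of Results}\label{s:results}

Let $\mu$ be a probability distribution on a finite alphabet, and let $X_i,Y_j$
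($i,j\in\Z$) be independent letters with law $\mu$. We put
\[
p=\Prob{X_1=Y_1}=\sum_a\mu(a)^2,
\]
so that $p=1/k$ for the uniform distribution on $k$ letters.

An \emph{alignment} of $X_1\dots X_r$ with $Y_1\dots Y_s$ is a lattice path from
$(0,0)$ to $(r,s)$ with steps $(1,1)$, $(1,0)$ and $(0,1)$. A diagonal step ending
at $(i,j)$ is a \emph{match} if $X_i=Y_j$, and a \emph{mismatch} otherwise. The
other steps are \emph{indels}. Fix $\theta>0$. Let $S(r,s)$ be the maximum, over
all alignments, of the number of matches minus $\theta$ times the number of
indels, and write $S_n=S(n,n)$. If $r=s=n$, an alignment with $m$ matches and $I$
indels has $n-m-I/2$ mismatches. Hence
\begin{equation}\label{e:ed}
\ed(X_1\dots X_n,Y_1\dots Y_n)=n-S_n\qquad\mbox{for }\theta=1/2.
\end{equation}

Let $M$ be a sequence of $m\ge0$ items that carry integer \emph{offsets}
$d_1,\dots,d_m$, and put $|M|=m$ and $d_0=0$. The \emph{variation} of $M$ is
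$V(M)=\sum_{t=1}^m|d_t-d_{t-1}|$, and its \emph{score at $d\in\Z$} is
\[
|M|-\theta V(M)-\theta|d-d_m|.
\]
We use this score in two models.
\begin{itemize}
\item[--] In the \emph{random words model}, $ij$ is an edge of a bipartite graph
if $X_i=Y_j$. It lies in \emph{row} $i$ and \emph{column} $j$, and its offset is
$j-i$. A \emph{planar matching} is a sequence of edges with strictly increasing
rows and columns. The least number of indels needed to get from one edge to the
next is the absolute difference of their offsets. So $S(r,r+d)$ is the largest
score at $d$ of a planar matching in rows $1,\dots,r$ and columns $1,\dots,r+d$.

\item[--] In the \emph{Poisson model}, $\Pi$ is the union of independent Poisson
processes of rate one on the lines $(0,\infty)\times\{x\}$, $x\in\Z$. The point
$(t,x)$ has time $t$ and offset $x$. A \emph{chain} is a finite sequence of points
with increasing times. We let $L_T(d)$ be the largest score at $d$ of a chain with
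times in $(0,T]$.
\end{itemize}
Both $\E S_n$ and $\E L_T(0)$ are nonnegative and superadditive, so we can define
\[
\sigma(\mu)=\lim_{n\to\infty}\frac{\E S_n}{n}=\sup_n\frac{\E S_n}n\,,\qquad
c(\theta)=\lim_{T\to\infty}\frac{\E L_T(0)}T=\sup_T\frac{\E L_T(0)}T\,.
\]
Lemma~\ref{l:first} below shows that $c(\theta)$ is finite. We write $c=c(1/2)$.
The letter $C$ denotes positive constants that depend only on $\theta$ and may
change from one occurrence to the next.

\begin{theorem}\label{t:main}
Let $\theta>0$. For every distribution $\mu$ and every $n$ with $np\ge2$,
\[
\left|\frac{\E S_n}{np}-c(\theta)\right|\le
C\left(p^{1/15}+\sqrt{\frac{\log(np)}{np}}\right).
\]
Moreover, for $0\le t\le np$,
\[
\Prob{|S_n-\E S_n|\ge t}\le Ce^{-t^2/(Cnp)}.
\]
\end{theorem}

\begin{theorem}\label{t:const}
\begin{enumerate}
\item[\rm(i)] Let $X$ be a uniformly random word of length $n$ over $k$ letters.
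For every word $y$ of length $n$ we have $\E\,\ed(X,y)\ge(1-c/k)n$.
\item[\rm(ii)] We have $1+3/\sqrt2\le c<4.6$.
\end{enumerate}
\end{theorem}

Together with (\ref{e:ed}), these theorems give (\ref{e:conj}) in the following form.

\begin{corollary}\label{c:main}
For every $k\ge2$,
\[
c-Ck^{-1/15}\ \le\ k(1-\alpha_k)\ \le\ c.
\]
\end{corollary}

The corollary also improves known bounds for moderate $k$. For example, it gives
$\alpha_{16}>0.712$ and $\alpha_{32}>0.856$, where \cite{bs} has $0.644$ and
$0.738$.

\section{Tools}\label{s:tools}

We use two published inequalities. The first is a special case of
\cite[Theorem~2.29]{jlr00}.

\begin{theorem}[Talagrand's inequality]\label{t:tala}
Let $F$ be a function of finitely many independent random variables that changes
by at most $1$ when one variable is changed. Suppose that, for every real $x$,
whenever $F\ge x$ there are at most $\psi$ variables whose values force $F\ge x$.
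If $m$ is a median of $F$, then $\Prob{|F-m|\ge t}\le4e^{-t^2/(4\psi)}$ for all
$t\ge0$.
\end{theorem}

The second is the process version of the Chen--Stein method
\cite[Theorem~2]{agg89}. Its use for matches between random words goes back to
Arratia, Gordon and Waterman~\cite{agw90}.

\begin{theorem}[Arratia, Goldstein and Gordon]\label{t:agg}
Let $(I_e)$ be a finite family of indicator variables. Suppose that each index $e$
has a neighborhood $B_e\ni e$ such that $I_e$ is independent of the family
$(I_f:f\notin B_e)$. Then $(I_e)$ can be coupled with independent Poisson variables
$(J_e)$ with the same means so that the two families differ with probability at most
\[
4\sum_e\Bigl(\sum_{f\in B_e}\E I_e\,\E I_f+\sum_{f\in B_e\setminus\{e\}}\E[I_eI_f]\Bigr).
\]
\end{theorem}

We also need a first moment estimate. Put
\[
\lambda=1+2/\theta,\qquad K=3e^\lambda,\qquad D=K+1.
\]
In the random words model with $r$ rows, let $T=rp$, and let $Z$ be the maximum of
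$\lambda|M|-V(M)$ over all planar matchings in rows $1,\dots,r$, with arbitrary
columns. In the Poisson model, let $Z$ be the same maximum over all chains with
times in $(0,T]$. The empty sequence is allowed, so $Z\ge0$.

\begin{lemma}\label{l:first}
The following hold in both models.
\begin{enumerate}
\item[\rm(i)] $\E e^Z\le\E\sum_Me^{\lambda|M|-V(M)}\le e^{KT}$. Hence
$\E Z\le KT$, $\Prob{Z>DT}\le e^{-T}$ and $\E[Z;Z>DT]\le C$.
\item[\rm(ii)] Every score at $d$ is at most $\frac\theta2(Z-|d|)$.
\item[\rm(iii)] If $Z\le DT$ and $|d|\le DT$, then every $M$ with the largest score
at $d$ has $|M|\le2DT$ and $V(M)\le\lambda DT$.
\end{enumerate}
\end{lemma}
\begin{proof}
A set of $m$ pairs with distinct rows and distinct columns consists of edges with
probability $p^m$. Also $\binom rmp^m\le T^m/m!$ and $\sum_{x\in\Z}e^{-|x|}<3$. So
sequences of length $m$ contribute at most $(3e^\lambda T)^m/m!$ to the sum in~(i).
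The same bound holds for chains. The remaining claims in (i) follow from Jensen's
and Markov's inequalities.

For (ii), note that $V(M)+|d-d_m|$ is at least $V(M)$ and at least $|d|$. So the
score is at most $|M|-\frac\theta2(V(M)+|d|)$, and $\theta\lambda/2\ge1$.

For (iii), comparison with the empty sequence gives $V(M)\le|d|+|M|/\theta$.
Therefore $Z\ge\lambda|M|-V(M)\ge|M|-|d|$, and both bounds follow.
\end{proof}

\section{Small graphs}\label{s:small}

We first show that the score of a block is concentrated, and then that its mean is
close to the Poisson mean when the block is short. Put $\beta_0=2/(\theta D)$.

\begin{lemma}\label{l:conc}
Let $T=rp\ge1$, $|d|\le DT$ and $r+d\ge0$, and write $S=S(r,r+d)$. Then
\begin{align*}
\Prob{|S-\E S|\ge t}&\le Ce^{-t^2/(CT)}&&(0\le t\le T),\\
\E e^{\beta S}&\le1+C\exp(\beta\,\E S+C\beta^2T)&&(0<\beta\le\beta_0).
\end{align*}
\end{lemma}
\begin{proof}
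Let $S^*\le S$ be the largest score among planar matchings with at most $2DT$
edges. Changing a letter destroys at most one edge of a matching, and deleting an
edge lowers the score by at most $1$. The score of a matching is forced by the
letters at the ends of its edges. So Theorem~\ref{t:tala} applies to $S^*$ with
$\psi=4DT$. Integrating the tail bound gives
\[
\Prob{|S^*-\E S^*|\ge t}\le Ce^{-t^2/(CT)},\qquad
\E e^{\beta S^*}\le C\exp(\beta\,\E S^*+C\beta^2T).
\]

By Lemma~\ref{l:first}, $S=S^*$ unless $Z>DT$, and both lie between $-\theta DT$
and $\theta Z/2$. Hence $0\le\E S-\E S^*\le C$. The first claim follows, because
$e^{-T}\le e^{-t^2/T}$. The second follows from
\[
\E[e^{\beta S};Z>DT]\le\E[e^{Z/D};Z>DT]\le e^{KT}e^{-(D-1)T}=1.
\]
\end{proof}

The case $r=n$, $d=0$ is the tail bound in Theorem~\ref{t:main}.

\begin{prop}\label{p:small}
Let $p\le1/D$ and $2\le T=rp\le p^{-1/7}$. For every $d$ with $|d|\le DT$,
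\[
|\E S(r,r+d)-\E L_T(d)|\le C\sqrt T.
\]
\end{prop}
\begin{proof}
Put $w=\lceil\lambda DT\rceil$, and call the region with offsets in $[-w,w]$ the
\emph{band}. For $1\le i\le r$ and $|x|\le w$, let $I_{i,x}$ be the indicator of
$X_i=Y_{i+x}$. Let $J_{i,x}$ be the number of points of $\Pi$ in
$((i-1)p,ip]\times\{x\}$. We say that these points lie in row $i$. Both variables
have mean $p$.

The neighborhood of $(i,x)$ consists of the pairs with the same row $i$ or the same
column $i+x$. It has at most $2(2w+1)$ elements, and $I_{i,x}$ is independent of the
indicators outside it. For two distinct neighbors, both indicators equal $1$ with
probability $\sum_a\mu(a)^3\le p^{3/2}$. By Theorem~\ref{t:agg}, we can couple the
two models so that $I=J$ except with probability at most
\[
Crw^2p^{3/2}\le CT^3\sqrt p\le CT^{-1/2}.
\]

Next, consider the pairs of points in the band whose rows differ by at most $2w$,
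and the points of the band in the first or last $2w$ rows. Their expected number is
at most $CTw^3p\le CT^{-3}$. Suppose that there are none and that $I=J$. Then every
edge in the band has its column in $[1,r+d]$, and the columns of these edges
increase with their rows. So planar matchings in the band correspond to chains in
the band, with the same offsets.

If also $Z\le DT$ in both models, then both optima are attained in the band, by
Lemma~\ref{l:first}(iii). Thus $S(r,r+d)=L_T(d)$ except with probability
$CT^{-1/2}$. Each of the two variables has absolute value at most
$CT+\frac\theta2Z\,\mathbf1[Z>DT]$, with its own $Z$. The claim follows from
Lemma~\ref{l:first}(i).
\end{proof}

\section{The lower bound in Theorem~\ref{t:main}}\label{s:lower}

Define
\[
\eps(T)=\sup_{T'\ge T}\left(c(\theta)-\frac{\E L_{T'}(0)}{T'}\right),
\]
which tends to $0$ as $T\to\infty$. Let $T_0=\min(np,p^{-1/7})$. By
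Lemma~\ref{l:first}, $\E S_n/(np)$ and $c(\theta)$ both lie in $[0,\theta K/2]$. So
the estimate in Theorem~\ref{t:main} is trivial for bounded $T_0$. We therefore
assume that $T_0$ is large, which forces $p$ to be small.

Write $n$ as a sum of integers $r$ with $T_0/3\le rp\le T_0$. Superadditivity and
Proposition~\ref{p:small} give
\begin{equation}\label{e:lower}
\frac{\E S_n}{np}\ge c(\theta)-\eps(T_0/3)-\frac C{\sqrt{T_0}}\,.
\end{equation}
In particular,
\begin{equation}\label{e:liminf}
\liminf_{p\to0}\ \sigma(\mu)/p\ \ge\ c(\theta).
\end{equation}
A bound on $\eps(T)$ will be a by-product of the next section.

\section{The upper bound in Theorem~\ref{t:main}}\label{s:upper}

Since $\E S_n\le n\sigma(\mu)$, it is enough to bound $\sigma(\mu)$. Let $p$, $r$
and $T$ be as in Proposition~\ref{p:small}, and let $n=qr$.

\heading{Block partitions. }
Take an alignment of two words of length $n$. For $0<b<q$, let $(br,j_b)$ be its
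first point with first coordinate $br$. Put $j_0=0$ and $j_q=n$. These points cut
the alignment into $q$ blocks. The \emph{type} of the partition is
$(s_1,\dots,s_q)$, where $s_b=j_b-j_{b-1}\ge0$.

For a fixed type, different blocks use disjoint sets of letters. So the best score
of an alignment of that type is at most a sum of independent variables distributed
as $S(r,s_1),\dots,S(r,s_q)$. Summing over all types, we get for $\beta>0$
\[
\E e^{\beta S_n}\le\sum_{s_1,\dots,s_q\ge0}\ \prod_{b=1}^q\E e^{\beta S(r,s_b)}=R^q,
\qquad\mbox{where }R=\sum_{s\ge0}\E e^{\beta S(r,s)}.
\]
By Jensen's inequality,
\begin{equation}\label{e:jensen}
\frac{\sigma(\mu)}p\le\frac{\log R}{\beta T}\,.
\end{equation}

\heading{Summing over the types. }
We take $\beta=\beta_0\sqrt{(\log T)/T}$.

\begin{lemma}\label{l:R}
We have $\log R\le\frac\beta2\,\E L_{2T}(0)+C\log T$.
\end{lemma}
\begin{proof}
Write $s=r+d$. Since $\beta\theta/2\le1$, Lemma~\ref{l:first} and Jensen's
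inequality give
\[
\E e^{\beta S(r,r+d)}\le\exp\bigl(\beta\theta(KT-|d|)/2\bigr).
\]
Hence the terms with $|d|>DT$ contribute at most $C/\beta$ to $R$.

There are at most $CT$ other terms. In the Poisson model, we can go from offset $0$
to offset $d$ during $(0,T]$ and return during $(T,2T]$. By symmetry, this shows
that $2\,\E L_T(d)\le\E L_{2T}(0)$. So, by Lemma~\ref{l:conc} and
Proposition~\ref{p:small}, each of these terms is at most
\[
1+C\exp\Bigl(\frac\beta2\,\E L_{2T}(0)+C\beta\sqrt T+C\beta^2T\Bigr).
\]
The lemma follows, since $\beta^2T=\beta_0^2\log T$ and $\E L_{2T}(0)\ge0$.
\end{proof}

\heading{Proof of Theorem~\ref{t:main}. }
By (\ref{e:jensen}) and Lemma~\ref{l:R},
\begin{equation}\label{e:upper}
\frac{\sigma(\mu)}p\ \le\ \frac{\E L_{2T}(0)}{2T}+C\sqrt{\frac{\log T}T}
\ \le\ c(\theta)+C\sqrt{\frac{\log T}T}\,.
\end{equation}
The choice $r=\lfloor p^{-8/7}\rfloor$ gives
$\sigma(\mu)/p\le c(\theta)+Cp^{1/15}$, which is the upper bound.

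Now fix $T\ge2$, let $r\to\infty$, and choose distributions $\mu$ with $p=T/r$.
Comparing (\ref{e:liminf}) with the first inequality in (\ref{e:upper}), we obtain
\[
c(\theta)\le\frac{\E L_{2T}(0)}{2T}+C\sqrt{\frac{\log T}T}\,.
\]
Thus $\eps(T)\le C\sqrt{(\log T)/T}$ for $T\ge4$. Substituting this in
(\ref{e:lower}) gives the lower bound. The tail bound was proved in
Section~\ref{s:small}.
\qed

\section{The constant}\label{s:const}

We now prove Theorem~\ref{t:const}, so $\theta=1/2$ throughout this section. We
follow the whole function $L_t(\cdot)$ in time, as an interacting particle system.
This point of view, and the comparison with a stationary system at the end of the
section, are borrowed from work on increasing subsequences~\cite{ad95,sep97}. Bukh
and Cox~\cite{bc22} use a similar letter-by-letter evolution for common
subsequences.

\heading{Profiles. }
A \emph{profile} is a function $f$ on $\Z$ with $f(0)\in\Z$ and
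$|f(x+1)-f(x)|=1/2$ for all $x$. The maximum of two profiles is a profile, and
$L_t$ is a profile. The \emph{move at $x$} replaces $f$ by
\[
f^x(y)=\max\bigl(f(y),\ f(x)+1-|y-x|/2\bigr).
\]
It raises by $1$ the site $x$ and all sites reached from $x$ by descending
monotonically, and it changes nothing else.

If $f$ and $g$ are profiles and $f+g$ tends to $-\infty$ in both directions, we
write $\pair fg=\max(f+g)$, and we let $N(f,g)$ be the number of sites where this
maximum is attained. We have $\max_y(g(y)-|y-x|/2)=g(x)$, and $f+g$ takes integer
values. Therefore
\begin{equation}\label{e:gain}
\pair{f^x}g-\pair fg=\mathbf1[\,x\mbox{ maximizes }f+g\,].
\end{equation}

\begin{lemma}\label{l:growth}
\begin{enumerate}
\item[\rm(i)] If $f$ is a profile and $f(x)-|x|/8$ is bounded above, then
\[
\E\pair f{L_T}=f(0)+\int_0^T\E N(f,L_t)\,dt.
\]
\item[\rm(ii)] $\E\max_xL_T(x)\le cT$.
\end{enumerate}
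\end{lemma}
\begin{proof}
(i) The value $\pair f{L_t}$ is the maximum of $|M|-V(M)/2+f(d_m)$ over chains with
times in $(0,t]$. This expression exceeds $|M|-V(M)/4$ by at most a constant. So, by
Lemma~\ref{l:first}(i), almost surely only finitely many chains up to time $T$ reach
the value $f(0)$ of the empty chain. Hence $t\mapsto\pair f{L_t}$ is a step function.
At a point $(t,x)$ of $\Pi$ it jumps by $1$ if $x$ maximizes $f+L_{t-}$, and
otherwise it does not jump. As $L_{t-}$ depends only on earlier points, the Mecke
formula for Poisson processes \cite[Theorem~4.1]{lp17} shows that the expected
number of jumps is the stated integral.

(ii) Let $\zeta$ be a uniformly chosen maximizer of $L_T$. It is symmetric, and
$|\zeta|\le Z$ by Lemma~\ref{l:first}(ii). Repeat this choice in $q$ consecutive time
intervals, each time starting from the previous endpoint, and then return to offset
$0$. This gives
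\[
cqT\ \ge\ \E L_{qT}(0)\ \ge\ q\,\E\max_xL_T(x)-\tfrac12\E|\zeta_1+\dots+\zeta_q|,
\]
where the $\zeta_i$ are independent copies of $\zeta$. The last term is $o(q)$ by
the law of large numbers.
\end{proof}

\heading{Proof of Theorem~\ref{t:const}(i). }
Take the fixed word $y$ in place of $Y$, and let $A_i=\{j-i:y_j=X_i\}$. Put
$f_0(x)=-|x|/2$, and let $f_i$ be the maximum of $f_{i-1}$ and of the profiles
$f_{i-1}^x$ with $x\in A_i$. By induction, $f_i(d)$ is at least the score at $d$ of
any planar matching in the first $i$ rows. In particular $S_n\le f_n(0)$. Also
$0\le f_i(0)\le\max f_i\le n$.

Let $g=L_t$, with $\Pi$ independent of $X$. By (\ref{e:gain}), the difference
$\pair{f_i}g-\pair{f_{i-1}}g$ is at most the number of maximizers of $f_{i-1}+g$
that lie in $A_i$. The set $A_i$ is independent of $f_{i-1}$ and $g$, and it
contains any given site with probability at most $1/k$. Since $\pair{f_0}g=g(0)$,
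\[
\E S_n\ \le\ \E\bigl[\pair{f_n}g-\pair{f_0}g\bigr]\ \le\
\frac1k\sum_{i=1}^n\E N(f_{i-1},L_t).
\]
We average this over $t\in[0,T]$. By Lemma~\ref{l:growth}, the average of each term
of the sum is at most $c+n/T$. Letting $T\to\infty$ gives $\E S_n\le cn/k$, and we
conclude by (\ref{e:ed}).
\qed

\heading{The upper estimate for $c$. }
We bound an exponential moment, as in the annealed bound for directed polymers. Let
$u=1.65$. Consider a profile $f$ that tends to $-\infty$ in both directions and has
finitely many local maxima (\emph{peaks}) and local minima (\emph{valleys}). Give the
site $x$ the weight $u^{2f(x)}$. Let $W$, $P$ and $Q$ be the total weights of all
sites, of the peaks, and of the valleys, respectively. For a valley $v$, let
$\ell(v)\ge2$ be the distance between the two adjacent peaks, and put
\[
Q'=\sum_{v\ \mathrm{valley}}\ell(v)u^{2f(v)}\ \ge\ 2Q.
\]
For a functional $F$ we write $\GG F(f)=\sum_x(F(f^x)-F(f))$.

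For two adjacent sites, the difference of the weights is $\frac{u-1}{u+1}$ times
their sum, and the larger weight is $\frac u{u+1}$ times their sum. Summing over all
adjacent pairs, we find that
\begin{equation}\label{e:PQ}
P-Q=\frac{u-1}{u+1}\,W,
\end{equation}
and that the larger weights add up to $2uW/(u+1)$.

The move at $x$ multiplies the weight of each raised site by $u^2$. Each lower
neighbor of $x$ begins a descent. The weight of this descent, without $x$, is
$u^{2f(x)}/(u-1)$ if it is infinite, and it is smaller by $u^{2f(v)}/(u-1)$ if it
ends in a valley $v$. Exactly $\ell(v)$ of these descents end in $v$. Hence
\[
\GG W=(u^2-1)\Bigl(W+\frac{2uW}{(u+1)(u-1)}-\frac{Q'}{u-1}\Bigr).
\]
With $\Lambda_0=u^2+2u-1$ and (\ref{e:PQ}), this becomes
\begin{equation}\label{e:GW}
\GG(P-Q)=\Lambda_0(P-Q)-(u-1)Q'.
\end{equation}

A valley $v$ is raised by $\ell(v)+1$ moves, and it survives all other moves. A site
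that is neither a peak nor a valley keeps its height and becomes a valley under the
move at its lower neighbor. So
\begin{equation}\label{e:GQ}
\GG Q\ \ge\ (W-P-Q)-(Q'+Q)\ =\ \frac2{u-1}(P-uQ)-Q'-Q.
\end{equation}

Let $\kappa=0.1352$, $U=P-(1+\kappa)Q$ and
$\Lambda=\Lambda_0-2\kappa/(u-1)=4.6065$. From (\ref{e:GW}), (\ref{e:GQ}) and
$Q'\ge2Q$ we get
\[
\GG U\ \le\ \Lambda P-\bigl(\Lambda+2(u-1)-5\kappa\bigr)Q\ \le\ \Lambda U,
\]
where the last step uses $\kappa(\Lambda+5)<1.3=2(u-1)$. Each valley is followed by
a higher peak, so $Q\le P/u$. Hence $U\ge(1-(1+\kappa)/u)P\ge0.3\,u^{2f(0)}$.

Let $L_t^{(m)}$ be defined like $L_t$, using only the points with offsets in
$[-m,m]$. It is a Markov chain that makes each of the moves at $-m,\dots,m$ at rate
one, and its peaks lie in $[-m,m]$. A move outside this interval would either replace
a peak by a higher one, or add a peak and a valley with weights in the ratio
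$u>1+\kappa$. So the terms of $\GG U$ that this chain omits are positive. Its jump
rate is finite, and each jump multiplies $W$ by at most $u^2$. Therefore Dynkin's
formula applies and gives $\E U(L_t^{(m)})\le e^{\Lambda t}$. Letting $m\to\infty$,
we obtain $\E u^{2L_t(0)}\le4e^{\Lambda t}$. By Jensen's inequality,
\[
c\le\frac\Lambda{2\ln u}=\frac{4.6065}{1.00155\ldots}<4.6.
\]

\heading{The lower estimate for $c$. }
We record a profile, up to an additive constant, by the signs of its increments. A
peak is then the top of a maximal block ${+}^a{-}^b$. The move at $x$ exchanges the
nearest $-$ on the left of $x$ with the nearest $+$ on its right.

Let $h$ be the random profile with $h(0)=0$ whose signs form the stationary symmetric
Markov chain that changes sign with probability $\rho=\sqrt2-1$. The law of the signs
is not invariant under the moves, but it becomes invariant if we add some moves that
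lower the profile.

\begin{lemma}\label{l:markov}
If $g$ is a profile and $g(x)+|x|/4$ is bounded above, then
$\E N(h,g)\ge1+3/\sqrt2$.
\end{lemma}
\begin{proof}
Let the move at each site occur at rate $1$. In addition, for each peak ${+}^a{-}^b$
and all integers $1\le s\le a-2$ and $2\le t\le b-1$, let the \emph{downward move}
\[
{+}^a{-}^b\ \longrightarrow\ {+}^{a-s}{-}^t{+}^s{-}^{b-t}
\]
occur at rate $1/4$. It raises no site, and it lowers the sum of the heights by $st$.
Let $\widetilde\GG$ be the generator of all these moves. We claim that
\begin{equation}\label{e:stat}
\E\,\widetilde\GG\Phi(h)=0
\end{equation}
for every function $\Phi$ of finitely many signs.

To see this, consider cyclic words of $n$ signs, with moves allowed when there are at
least two peaks. Give a word with $m$ peaks the weight $2^{-m}$. Fix a word with at
least four peaks. We compare the flows into and out of it, both divided by its weight.

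The original moves give outflow $n$, which is the sum of $a+b$ over the peaks. An
original move that produces our word takes place at one of its peaks ${+}^a{-}^b$. It
exchanges the $i$th sign on the left of the top with the $j$th sign on the right, for
arbitrary $1\le i\le a$ and $1\le j\le b$. The number of peaks before the move exceeds
the number after it by
\[
\mathbf1[i<a]+\mathbf1[j<b]+\mathbf1[i,j\ge2]-1.
\]
Summing the weights over $i$ and $j$, the inflow at this peak is
\[
\frac{(a+1)(b+1)}2-\frac{ab}4\,\mathbf1[a,b\ge2]
\ =\ a+b+\Bigl(\frac{(a-2)(b-2)}4-\frac12\Bigr)\mathbf1[a,b\ge2].
\]

The downward moves give outflow $(a-2)(b-2)/4$ at each peak with $a,b\ge2$. Each such
peak is also the left one of the two peaks produced by exactly one downward move. That
move starts from a word with one peak fewer, so it gives inflow $2\cdot\frac14=\frac12$.
Thus the total inflow equals the total outflow.

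Words with at most three peaks carry an exponentially small fraction of the total
weight, and all rates are polynomial in $n$. Since $(\rho/(1-\rho))^2=1/2$, the
normalized weights make the sign changes independent with probability $\rho$,
conditioned on their number being even. So the cyclic word converges locally to our
Markov chain, and its run lengths have exponential tails uniformly in $n$. Letting
$n\to\infty$ proves (\ref{e:stat}).

Next we compute the drift of $h(0)$. It is raised by the move at $0$, and by the moves
at the sites from which $h$ descends monotonically to $0$. The expected number of these
moves is $1+1/\rho=2+\sqrt2$. A given site is the top of a peak with $a\ge s+2$ and
$b\ge t+1$ with probability $\frac12\rho(1-\rho)^{s+t+1}$. By translation invariance,
the downward moves lower $h(0)$ at the expected rate
\[
\frac14\sum_{s\ge1,\,t\ge2}st\cdot\frac{\rho(1-\rho)^{s+t+1}}2
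=\frac18(3\sqrt2-4)(2+\sqrt2)\cdot2\sqrt2=1-\frac1{\sqrt2}\,.
\]
The expected drift of $h(0)$ is therefore $1+3/\sqrt2$.

Let $g_m(y)=\max_{|x|\le m}(g(x)-|y-x|/2)$. The maximum of $h+g_m$ is attained in
$[-m,m]$, so $\Phi=\pair h{g_m}-h(0)$ depends on finitely many signs. By
(\ref{e:stat}), the expected drift of $\pair h{g_m}$ is also $1+3/\sqrt2$. The original
moves contribute $N(h,g_m)$ to this drift, by (\ref{e:gain}), and the contribution of
the downward moves is at most zero. Hence $\E N(h,g_m)\ge1+3/\sqrt2$.

Finally, $g_m\le g$, with equality on $[-m,m]$. So $N(h,g_m)=N(h,g)$ for all large $m$,
almost surely. Each $N(h,g_m)$ is at most the number of sites $x$ with
$h(x)+g(x)\ge g(0)$. This number has finite mean, because $\Prob{h(x)\ge\eps|x|}$
decays exponentially in $|x|$ for every $\eps>0$. Dominated convergence completes the
proof.
\end{proof}

\heading{Proof of Theorem~\ref{t:const}(ii). }
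Only the lower estimate remains. Take $h$ independent of $\Pi$. By
Lemma~\ref{l:first}(ii), we can apply Lemma~\ref{l:markov} to $g=L_t$. Then
Lemma~\ref{l:growth}(i) gives
\[
\E\pair h{L_T}\ge(1+3/\sqrt2)\,T.
\]
On the other hand, for $0<\eps<1$ we have
$L_T(x)\le(1-\eps)\max L_T+\frac\eps4(Z-|x|)$. So Lemma~\ref{l:growth}(ii) gives
\[
\E\pair h{L_T}\le cT+\frac{\eps KT}4+\E\max_x\Bigl(h(x)-\frac{\eps|x|}4\Bigr).
\]
The last term is finite and does not depend on $T$. We divide by $T$, let
$T\to\infty$, and then let $\eps\to0$.
\qed

\section{Extensions}\label{s:ext}

Since Theorem~\ref{t:main} holds for every $\theta>0$, it applies to other scoring
schemes. Let a match score $1$, a mismatch $-\nu$ and an indel $-\delta$, where
$\nu\ge0$ and $\delta>0$. Let $R_n$ be the best score of an alignment of two random
words of length $n$, and let $\Gamma=\lim\E R_n/n$. Arratia and Waterman~\cite{aw94}
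showed that the best \emph{local} score, in which one also maximizes over pairs of
contiguous subwords, has order $n$ if $\Gamma>0$ and order $\log n$ if $\Gamma<0$.
These two regions are called the linear and the logarithmic phase. We can locate the
boundary between them for large alphabets.

\begin{theorem}\label{t:phase}
Fix $\delta>0$ and $\eps>0$. For every distribution $\mu$ with $p$ small enough, the
scoring scheme is in the linear phase if $\nu\le(c(\delta)-\eps)p$, and in the
logarithmic phase if $\nu\ge(c(\delta)+\eps)p$.
\end{theorem}
\begin{proof}
Suppose that $\nu<2\delta$, and put $\theta=(\delta-\nu/2)/(1+\nu)$. Counting
mismatches as in (\ref{e:ed}), we get $R_n=(1+\nu)S_n-\nu n$. Now let $\nu=xp$, where
$x\ge0$ is fixed and $p\to0$. Then $\theta\to\delta$. The score $S_n$ is nonincreasing
in $\theta$. The function $c(\cdot)$ is finite and convex on $(0,\infty)$, being a
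limit of convex functions, so it is continuous. Applying Theorem~\ref{t:main} with
fixed values of $\theta$ on either side of $\delta$, we conclude that
$\Gamma/p\to c(\delta)-x$. The theorem follows because $\Gamma$ is nonincreasing
in~$\nu$.
\end{proof}

Theorem~\ref{t:main} involves $\mu$ only through $p$. This is a feature of a positive
indel cost, and it fails for longest common subsequences. If one letter has
probability close to $\sqrt p$ and all others are extremely rare, the longest common
subsequence has length about $n\sqrt p$. For uniform letters it has length about
$2n\sqrt p$, by~\cite{klm05}.

The exact value of $c$ remains open, as does the inequality $c\le4$ suggested
in~\cite{bs}. We also do not know the true order of the error in
Corollary~\ref{c:main}.

\end{document}
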